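# The ${}_2F_1$ kernel determinant for all parameters, and its connection problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Deift proved, under three inequalities on the parameters, that Fredholm determinants of the ${}_2F_1$ kernel are isomonodromic $\tau$-functions. We remove the inequalities. We then find an exact formula for the determinant on one or two half-lines, valid for all parameters. It proves Lisovyy's conjecture on the constant in the large gap asymptotics and extends it to a five-point $\tau$-function. We also compute the constant for an arbitrary union of intervals, in a range of parameters containing that of Borodin and Deift.

**Contents.** Introduction. 1. The ${}_2F_1$ kernel. Setting of the problem. 2. Invertibility. The $\tau$-function. 3. The kernel in a logarithmic coordinate. 4. An exact formula. 5. Large gap asymptotics. 6. Arbitrary unions of intervals. Appendix. References.

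## Introduction

For complex $z,z',w,w'$ put
$$a=\tfrac{z+z'}2,\quad \mu=\tfrac{z-z'}2,\quad b=\tfrac{w+w'}2,\quad \nu=\tfrac{w-w'}2,\quad h=a+b .$$
We study the kernel
$$K(x,x')=\sqrt{\psi(x)\psi(x')}\;\frac{R(x)S(x')-S(x)R(x')}{x-x'},\qquad |x|,|x'|>\tfrac12,\tag{0.1}$$
where
$$\psi(x)=\kappa_{\operatorname{sgn}x}\,|x-\tfrac12|^{-2a}|x+\tfrac12|^{-2b},\qquad \kappa_+=\frac{\sin\pi z\sin\pi z'}{\pi^2},\quad \kappa_-=\frac{\sin\pi w\sin\pi w'}{\pi^2},$$
$$R(x)=\Big(\frac{x+\frac12}{x-\frac12}\Big)^{w'}{}_2F_1\Big(z+w',z'+w';2h;\frac1{\frac12-x}\Big),$$
$$S(x)=\frac{\Gamma(1+h\pm\mu\pm\nu)}{\Gamma(2h+1)\Gamma(2h+2)}\,\frac1{x-\frac12}\Big(\frac{x+\frac12}{x-\frac12}\Big)^{w'}{}_2F_1\Big(z+w'+1,z'+w'+1;2h+2;\frac1{\frac12-x}\Big).$$
Throughout, a sign $\pm$ inside $\Gamma$ or inside Barnes' function $G$ indicates a product over all choices of signs.

The parameters are *admissible* if $h>-\frac12$ and each of the pairs $(z,z')$, $(w,w')$ either consists of nonreal conjugates or lies in an interval $(k,k+1)$, $k\in\mathbb Z$. In that case $K$ extends to $\mathbb R\setminus\{\pm\frac12\}$ and describes the spectral measure of a character of $U(\infty)$ [BO]. For example, $D(s)=\det(1-K|_{(s,\infty)})$ is the probability that the largest Voiculescu parameter $\alpha_1^+$ is at most $s-\frac12$.

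Borodin and Deift [BD] showed that $\det(1-K|_J)$, for a finite union of intervals $J$, is a $\tau$-function of the Schlesinger equations, and that $D(s)$ solves Painlevé VI. They assumed
$$z+z'+w+w'>0,\qquad |z+z'|<1,\qquad |w+w'|<1,\tag{0.2}$$
and expected these inequalities to be unnecessary [BD, Remarks 3.8 and 7.2]. Lisovyy [Li] rederived the one-interval equation without the last two of them. He also studied the limit $s\to\frac12$ by means of Jimbo's formula [Ji]. Generalizing a prediction of Doyon, he conjectured in [Li, §7] that for $0\le\Re(z+z')<1$
$$D(s)\sim C\,(s-\tfrac12)^{zz'},\qquad C=\frac{G(1\pm z)G(1\pm z')}{G(1\pm(z+z'))}\,\frac{G(1+w)G(1+w')G(1+z+z'+w)G(1+z+z'+w')}{G(1+z+w)G(1+z+w')G(1+z'+w)G(1+z'+w')}.\tag{0.3}$$
A complete series for $D(s)$ was proposed in [GIL, §5.1].

The closest rigorous results concern generic monodromy. Gavrylenko and Lisovyy [GL] represented $\tau$-functions by Fredholm determinants and series, up to a constant factor. Its, Lisovyy and Prokhorov [ILP] computed the connection constant of Painlevé VI, which had been conjectured in [ILT]. Their nonresonance hypotheses fail for $D(s)$, because the residue at $s$ is nilpotent. We do not know of a derivation of (0.3) from their formula by a limit passage, and we use neither of these results.

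We prove the following.

**A.** For all admissible parameters and all $J$, the determinant $\det(1-K|_J)$ is positive and is a $\tau$-function (Proposition 2.1, Theorem 2.2).

**B.** For $J=(-\infty,-s')\cup(s,\infty)$, with an arbitrary coupling constant on each half-line, the determinant equals an explicit Barnes constant, times two powers, times the determinant of an explicit matrix (Theorem 4.1). This gives a series converging for all $s,s'>\frac12$ (Theorem 5.1). It proves (0.3), and it gives the asymptotics of $D(s)$ for every admissible quadruple. A logarithm appears when $z+z'$ is an odd integer (Corollary 5.3).

**C.** For arbitrary $J$ whose complement shrinks to $\pm\frac12$, the determinant factors asymptotically into two local terms and an explicit constant (Theorem 6.1). Here, unlike in A and B, we still need $|z+z'|<1$ and $|w+w'|<1$.

The proof of B has three steps.

**Step 1.** In a logarithmic coordinate, the kernel is a trace class perturbation of a Wiener–Hopf operator, and its resolvent is a kernel of the same family.

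**Step 2.** A triangular factorization and Jacobi's theorem on complementary minors move the determinant to the complement of $J$.

**Step 3.** The derivative of the resulting constant in a coupling is a trace, which the hypergeometric equation allows us to compute.

Step 2 follows the proofs in [BaW], [BöW] of the Geronimo–Case–Borodin–Okounkov identity [BOk]; see [BC] for the Wiener–Hopf version. In Step 3 we localize an integral by differentiating in parameters, a device also used in [ILP].

Section 1 fixes the setting and §2 proves A. Sections 3–5 contain B, and §6 contains C. The Appendix lists the facts on determinants that we use.

## 1. The ${}_2F_1$ kernel. Setting of the problem

Let $\mathfrak X_{\rm out}=\{|x|>\frac12\}$ and $\mathfrak X_{\rm in}=(-\frac12,\frac12)$. On $\mathfrak X_{\rm in}$ put $\psi(x)=(\frac12-x)^{2a}(\frac12+x)^{2b}$. The letter $J$ denotes a finite union of intervals, bounded or not, whose closure avoids $\pm\frac12$, and $K^J=K|_J$. We use three known facts about admissible parameters.

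**(K1)** [BO, §10], [BD, §§1–2]. The full kernel $K$ is real and is the correlation kernel of a determinantal point process. With respect to $\mathfrak X_{\rm out}\sqcup\mathfrak X_{\rm in}$, the diagonal blocks of $K^J$ are nonnegative operators, and the off-diagonal part is skew-symmetric. The kernel is invariant under $z\leftrightarrow z'$ and under $w\leftrightarrow w'$.

**(K2)** [BD, (2.1), §§3–4]. Let $S_{\rm in}$ and $R_{\rm in}$ be the analytic continuations of $(R_--R_+)/2\pi i\psi$ and $(S_--S_+)/2\pi i\psi$ from $\mathfrak X_{\rm in}$. Then
$$K(x,x')=\frac{\mathbf G^t(x')\mathbf F(x)}{x-x'},\qquad m=\begin{bmatrix}R&-S_{\rm in}\\-S&R_{\rm in}\end{bmatrix},\qquad \det m=1 .$$
On $\mathfrak X_{\rm out}$, $\mathbf F$ is $\sqrt\psi$ times the first column of $m$, and $\mathbf G$ is $\sqrt\psi$ times the second column of $m^{-t}$. On $\mathfrak X_{\rm in}$ the other columns are used.

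**(K3)** [BD, Propositions 3.5, 3.6]. Under (0.2), $K=L(1+L)^{-1}$, where $L$ is the bounded operator
$$L=\begin{bmatrix}0&A\\-A^*&0\end{bmatrix},\qquad A(x,x')=\frac{\sqrt{\psi(x)\psi(x')}}{x-x'},\quad x\in\mathfrak X_{\rm out},\ x'\in\mathfrak X_{\rm in}.$$

Let $\mathcal P$ be the connected set of $(h,\mu,\nu)\in\mathbb C^3$ such that $\Re h>-\frac12$ and none of $h\pm\mu\pm\nu$ is a negative integer. Let $\mathcal Q$ be the corresponding set of quadruples $(z,z',w,w')$. It contains the admissible ones. Indeed, if $z+w$, say, were a negative integer, admissibility would give $z'+w'<z+w+1$, and so $2h<-1$.

**Lemma 1.1.** *After conjugation by a piecewise constant function, $K^J$ is a holomorphic function on $\mathcal Q$ with values in trace class operators. Its determinant is also analytic in the endpoints of $J$.*

*Proof.* Move the factor $\sqrt{\kappa_\pm}$ from $\mathbf F$ to $\mathbf G$. The pole of $R$ at $h=0$ is removed by Gauss' relation
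$${}_2F_1(\alpha,\beta+1;c+1;t)={}_2F_1(\alpha,\beta;c;t)+\tfrac{\alpha(c-\beta)}{c(c+1)}\,t\;{}_2F_1(\alpha+1,\beta+1;c+2;t).$$
This adds a multiple of $S$ to $R$. It multiplies $m$ on the left by a constant unipotent matrix and does not change $K$. Now $m$, $\mathbf F$, $\mathbf G$ are holomorphic on $\mathcal Q$.

Near infinity use the coordinate $t=1/x$. There the kernel is, up to piecewise constant factors, $|tt'|^h$ times an analytic function. Elsewhere on $\bar J\times\bar J$ it is analytic. Since $|t|^h$ is locally square integrable, (A1) applies. For the last claim, rescale each interval to a fixed one. ∎

## 2. Invertibility. The $\tau$-function

**Proposition 2.1.** *For all admissible parameters, $1-K^J$ is invertible and $\det(1-K^J)>0$.*

*Proof.* Let $K_0$ be one of the two diagonal blocks of $K$, and let $J_0$ be the corresponding part of $J$. Enlarge $J_0$ to a set $J_1$ by adding, in each component of the domain of $K_0$, an interval disjoint from $J_0$.

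For $0\le\lambda<1$, the determinant $\det(1-\lambda K_0^{J_1})$ is the expectation of $(1-\lambda)^{\#J_1}$, where $\#J_1$ is the number of particles in $J_1$. It is therefore positive, and $0\le K_0^{J_1}\le1$. At $h=0$ these inequalities also follow by continuity.

Suppose $K_0^{J_0}f=f$. Since $\|K_0^{J_1}f\|\le\|f\|$, the function $K_0f$ vanishes on $J_1\setminus J_0$. It is real analytic on each component, so it vanishes identically, and $f=0$. By compactness, $\|K_0^{J_0}\|<1$.

As in [BD, Corollary 3.7], the skew-symmetric part causes no difficulty. For some $c>0$ and all $\lambda\in[0,1]$ we have $\Re\langle(1-\lambda K^J)f,f\rangle\ge c\|f\|^2$. Hence the real function $\det(1-\lambda K^J)$ has no zero on $[0,1]$, and it equals 1 at $\lambda=0$. ∎

Let $s_1<\dots<s_r$ be the finite endpoints of $J$. They vary in the convex set on which their order, and their position relative to $\pm\frac12$, are fixed. Put $s_{r+1}=\frac12$, $s_{r+2}=-\frac12$ and $\partial_j=\partial/\partial s_j$.

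**Theorem 2.2.** *For all admissible parameters there are traceless $2\times2$ matrices $\mathcal B_1,\dots,\mathcal B_{r+2}$, analytic in $s_1,\dots,s_r$, such that for $j\le r$*
$$\det\mathcal B_j=0,\quad\det\mathcal B_{r+1}=-\mu^2,\quad\det\mathcal B_{r+2}=-\nu^2,\quad\det\textstyle\sum_l\mathcal B_l=-h^2,\tag{2.1}$$
$$\partial_j\mathcal B_l=\frac{[\mathcal B_j,\mathcal B_l]}{s_j-s_l}\quad(l\ne j),\qquad\partial_j\textstyle\sum_l\mathcal B_l=0,\tag{2.2}$$
$$\partial_j\ln\det(1-K^J)=\sum_{l\ne j}\frac{\operatorname{Tr}\mathcal B_j\mathcal B_l}{s_j-s_l}.\tag{2.3}$$
*Moreover, for all parameters in $\mathcal Q$, the function $\sigma=(s^2-\frac14)D'/D-h^2s+\frac12(\mu^2-\nu^2)$ satisfies*
$$-\sigma'\big((s^2-\tfrac14)\sigma''\big)^2=\big(2\sigma'(s\sigma'-\sigma)-h^2(\mu^2-\nu^2)\big)^2-(\sigma'+h^2)^2\big(\sigma'+(\mu+\nu)^2\big)\big(\sigma'+(\mu-\nu)^2\big).$$

*Proof.* Under (0.2) this is [BD, Theorem 4.6, Corollary 6.6, Theorem 7.1]. That range contains an open subset of the totally real subspace $\{z'=\bar z,\ w'=\bar w\}$, so it is a set of uniqueness for holomorphic functions on $\mathcal Q$. By Lemma 1.1 the equation for $\sigma$ extends to $\mathcal Q$, as was suggested in [BD, Remark 7.2].

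The matrices need more care, since the normalization at infinity used in [BD] breaks down for $h\le0$. We normalize at $\frac12$ instead. With the modifications of Lemma 1.1, and for $\Im\zeta>0$, put
$$\Phi=(1-K^J)^{-1}\frac{\mathbf F}{x-\frac12},\qquad\hat m(\zeta)=I-\int_J\Phi(x)\mathbf G^t(x)\,\frac{\zeta-\frac12}{x-\zeta}\,dx,$$
$$M=\hat m\,m\,(\zeta-\tfrac12)^{-a\sigma_3}(\zeta+\tfrac12)^{-b\sigma_3},\qquad\sigma_3=\operatorname{diag}(1,-1).$$
Since $\mathbf F,\mathbf G=O(|x|^{-\Re h})$, these objects are defined on the connected set $\mathcal Q\setminus\{\det(1-K^J)=0\}$. They are holomorphic there and analytic in the endpoints.

Assume (0.2). The Riemann–Hilbert solution $m_J$ of [BD, §4] satisfies
$$m_J(\zeta)=I-\int_J\frac{m_{J+}\mathbf F\mathbf G^t}{x-\zeta}\,dx .$$
Subtract the value at $\frac12$ and multiply by $m_J(\frac12)^{-1}$. The result shows that $m_J(\frac12)^{-1}m_{J+}\mathbf F/(x-\frac12)$ solves the equation defining $\Phi$, and then that $\hat m=m_J(\frac12)^{-1}m_J$.

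Thus $M$ differs from the matrix of [BD, Theorem 4.6] by a left factor independent of $\zeta$. By that theorem and [BD, (6.3)], $\det M=1$ and
$$\partial_\zeta M=\sum_l\frac{\mathcal B_l}{\zeta-s_l}\,M,\qquad\partial_jM=\Big(\frac{\mathcal B_j}{\frac12-s_j}-\frac{\mathcal B_j}{\zeta-s_j}\Big)M,\tag{2.4}$$
with traceless residues satisfying (2.1) and (2.3). The constant term in the second equation is fixed by $\hat m(\frac12)=I$.

The residues are linear combinations of the values of $\partial_\zeta M\,M^{-1}$ at $r+2$ fixed nonreal points. So they continue analytically in the parameters, and all these identities persist. By Proposition 2.1 they hold for all admissible parameters and all endpoints.

Finally, $\Omega=\sum_{j\le r}\mathcal B_j\,ds_j/(\frac12-s_j)$ is the limit of the flat connection $dM\,M^{-1}$ as $\zeta\to\infty$, so it is flat. Solve $d\Theta=\Omega\Theta$ with $\Theta$ invertible, and replace $M$ by $\Theta^{-1}M$. This conjugates the residues and removes the constant term from (2.4). The compatibility condition of the new system is (2.2). ∎

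## 3. The kernel in a logarithmic coordinate

Put $x=\frac12\coth\frac u2$ and $y=e^{-u}$. This maps $\mathbb R\setminus\{0\}$ onto $\mathfrak X_{\rm out}$. By Pfaff's transformation, the kernel (0.1) becomes, after conjugation by $\operatorname{sgn}u$, the kernel $\sqrt\kappa\,\mathcal K_{\mu\nu}\sqrt\kappa$. Here $\kappa=\kappa_{\operatorname{sgn}u}$ and
$$\mathcal K_{\mu\nu}(u,v)=N\,\frac{\det(\mathbf f(u),\mathbf f(v))}{2\sinh\frac{v-u}2},\qquad N=\frac{\Gamma(1+h\pm\mu\pm\nu)}{2h\,\Gamma(2h+1)^2},$$
$$\mathbf f(u)=|1-y|^hy^\mu\begin{bmatrix}{}_2F_1(h+\mu+\nu,\,h+\mu-\nu;\,2h;\,1-y)\\[2pt]\frac{2h(1-y)}{2h+1}\,{}_2F_1(h+\mu+\nu+1,\,h+\mu-\nu+1;\,2h+2;\,1-y)\end{bmatrix}.$$
The kernel $\mathcal K_{\mu\nu}$ depends only on $(h,\mu,\nu)$, and it is holomorphic on $\mathcal P$.

Pfaff's transformation also gives $\mathbf f_{\mu\nu}(-u)=\sigma_3\mathbf f_{\nu\mu}(u)$. Hence reflection in $u=0$ interchanges $\mu$ and $\nu$. The contiguous relations give
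$$\mathbf f'=\left(\begin{bmatrix}d&(\mu^2-d^2)/2h\\2h&-d\end{bmatrix}+\frac{h\,\sigma_3}{e^u-1}\right)\mathbf f,\qquad d=\frac{h^2+\mu^2-\nu^2}{2h}.\tag{3.1}$$

Let $2\mu\notin\mathbb Z$. By the connection formula [Er, 2.10(1)], for $u>0$ we have $\mathbf f=\sum_{\epsilon=\pm1}y^{\epsilon\mu}\mathbf h_\epsilon(y)$. The functions $\mathbf h_\epsilon$ are holomorphic in $|y|<1$, and
$$\mathbf h_\epsilon(0)=\gamma_\epsilon\begin{bmatrix}1\\2h/(d-\epsilon\mu)\end{bmatrix},\qquad\gamma_\epsilon=\frac{\Gamma(2h)\Gamma(-2\epsilon\mu)}{\Gamma(h-\epsilon\mu\pm\nu)}.\tag{3.2}$$
Both summands solve the traceless system (3.1), so their determinant is constant. Evaluating it at $y=0$, we get
$$N\det(\mathbf h_+(y),\mathbf h_-(y))=\frac\pi{\sin2\pi\mu}.\tag{3.3}$$

Define
$$k_\mu(u)=\frac\pi{\sin2\pi\mu}\,\frac{\sinh\mu u}{\sinh\frac u2};\qquad\text{then}\quad\int_{\mathbb R}k_\mu(u)e^{i\omega u}du=\frac{2\pi^2}{\cosh2\pi\omega+\cos2\pi\mu}\quad(|\Re\mu|<\tfrac12).\tag{3.4}$$
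Let $k_{\mu\nu}(u,v)$ equal $k_\mu(u-v)$ for $u,v>0$, equal $k_\nu(u-v)$ for $u,v<0$, and vanish otherwise. Put $T_{\mu\nu}=\mathcal K_{\mu\nu}-k_{\mu\nu}$.

An index $i$ consists of a half-line, an integer $j\ge0$ and a sign $\epsilon$. On the positive half-line put $\lambda_i=j+\frac12+\epsilon\mu$, and on the negative one put $\lambda_i=j+\frac12+\epsilon\nu$. Let $e_i(u)=e^{-\lambda_i|u|}$ on the half-line of $i$, and $e_i=0$ on the other.

**Lemma 3.1.** *Let $2\mu,2\nu\notin\mathbb Z$ and $h\neq0$. For $u,v\ne0$,*
$$T_{\mu\nu}(u,v)=\sum_{i,i'}t_{ii'}\,e_i(u)e_{i'}(v).$$
*The coefficients are holomorphic in the parameters, and $t_{ii'}=O(\rho^{-j-j'})$ for every $\rho<1$, locally uniformly. If $|\Re\mu|,|\Re\nu|<\frac12$, then $T_{\mu\nu}$ is trace class on $L^2(\mathbb R)$ and depends holomorphically on the parameters.*

*Proof.* For $u,v>0$ put $y'=e^{-v}$. By (3.3),
$$T_{\mu\nu}=N\sum_{\epsilon,\epsilon'}y^{\frac12+\epsilon\mu}\,y'^{\frac12+\epsilon'\mu}\;\frac{\det(\mathbf h_\epsilon(y),\mathbf h_{\epsilon'}(y'))-\det(\mathbf h_\epsilon(0),\mathbf h_{\epsilon'}(0))}{y-y'}.$$
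The numerators vanish at $y=y'$, so the quotients are holomorphic in the unit bidisc. The $t_{ii'}$ are $N$ times their Taylor coefficients.

For $u>0>v$ put $y'=e^v$, and use $1/(2\sinh\frac{v-u}2)=-\sqrt{yy'}/(1-yy')$. The other two quadrants follow by reflection.

For the last claim, cut each variable at $0,\pm1,\pm2$, and use the coordinate $e^{-|u|}$ on the unbounded pieces. On each rectangle, $T_{\mu\nu}$ is a finite sum of kernels of the type in (A1). ∎

We now introduce two more parameters $\xi,\eta\in\mathbb C$ and the coupling
$$\varkappa(u)=\frac{\cos2\pi\mu-\cos2\pi\xi}{2\pi^2}\quad(u>0),\qquad\varkappa(u)=\frac{\cos2\pi\nu-\cos2\pi\eta}{2\pi^2}\quad(u<0).$$
It takes an arbitrary constant value on each half-line. For $(\xi,\eta)=(a,b)$ it equals $\kappa$.

Call the parameters *basic* if $0<h<1$ and $\mu,\nu,\xi,\eta\in i(0,\infty)$. They form a set of uniqueness for holomorphic functions of the five variables.

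**Lemma 3.2.** *For basic parameters, $Y=1-\varkappa\mathcal K_{\mu\nu}$ is bounded and invertible on $L^2(\mathbb R)$, and*
$$\mathcal K_{\mu\nu}Y^{-1}=\mathcal K_{\xi\eta},\qquad Y^{-1}=1+\varkappa\mathcal K_{\xi\eta}.$$

*Proof.* Take $a=b=h/2$. The quadruples with $(\mu,\nu)$ and with $(\xi,\eta)$ are both admissible and satisfy (0.2). Their couplings $\kappa$ and $\tilde\kappa$ satisfy $\kappa-\tilde\kappa=\varkappa$.

By (K3), the outer block of $K$ is $AA^*(1+AA^*)^{-1}$. Also $AA^*=\sqrt\kappa\,H\sqrt\kappa$, where $H\ge0$ depends only on $a$ and $b$. Hence
$$\mathcal K_{\mu\nu}=H(1+\kappa H)^{-1},\qquad\mathcal K_{\xi\eta}=H(1+\tilde\kappa H)^{-1},\qquad Y=(1+\tilde\kappa H)(1+\kappa H)^{-1}.$$
Both identities follow. ∎

**Lemma 3.3.** *For basic parameters,*
$$\frac{\sin2\pi\mu}\pi\int_0^\infty T_{\mu\nu}(u,u)\,du=-\partial_\mu\ln\frac{G(1+h\pm\mu\pm\nu)}{G(1\pm2\mu)^{1/2}}.$$

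*Proof.* Let $\mathcal E=h\partial_h+\mu\partial_\mu+\nu\partial_\nu$. The matrix in (3.1) is traceless and homogeneous of degree one in $(h,\mu,\nu)$. Therefore
$$\frac d{du}\,N\det(\mathbf f,\mathcal E\mathbf f)=N\det(\mathbf f,\mathbf f')=\mathcal K_{\mu\nu}(u,u).$$
As $u\to0$, $\det(\mathbf f,\mathcal E\mathbf f)=O(u^{2h+1})$. The vectors $\mathbf h_\epsilon(0)/\gamma_\epsilon$ are homogeneous of degree zero. So (3.3) gives, as $u\to\infty$,
$$N\det(\mathbf f,\mathcal E\mathbf f)=\frac\pi{\sin2\pi\mu}\Big(2\mu u+\mathcal E\ln\frac{\gamma_-}{\gamma_+}\Big)+o(1).$$
The term linear in $u$ is $k_\mu(0)u$. Thus the left side of the lemma equals $\mathcal E\ln(\gamma_-/\gamma_+)$.

If $\ell$ is a linear form in $(h,\mu,\nu)$, then $\mathcal E\ln\Gamma(\ell)=\ell\,\Gamma'(\ell)/\Gamma(\ell)$. Now use
$$\frac d{dx}\ln G(1+x)=x\,\frac{\Gamma'(x)}{\Gamma(x)}-x+\text{const}.$$
The linear and constant terms cancel, and the formula follows. ∎

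## 4. An exact formula

For $0<p,q<1$ put
$$\mathcal D(p,q)=\det(1-\varkappa\mathcal K_{\mu\nu})\big|_{L^2(\ln q,\,-\ln p)} .$$
This function is holomorphic in $(h,\mu,\nu)\in\mathcal P$. In each of $\xi,\eta$ it is entire, even and 1-periodic.

Let $p=\frac{s-1/2}{s+1/2}$ and $q=\frac{s'-1/2}{s'+1/2}$. For $(\xi,\eta)=(a,b)$, $\mathcal D$ is the determinant of $1-K$ on $(-\infty,-s')\cup(s,\infty)$. In the admissible case this is the joint distribution function of the Voiculescu parameters $\alpha_1^+$ and $\alpha_1^-$. For $(\xi,\eta)=(a,\nu)$ we get $\mathcal D=D(s)$.

Define
$$C(\xi,\eta)=\frac{G(1+h\pm\xi\pm\eta)}{G(1+h\pm\mu\pm\nu)}\;\frac{G(1\pm\mu\pm\xi)}{G(1\pm2\xi)}\;\frac{G(1\pm\nu\pm\eta)}{G(1\pm2\eta)}.$$

From now on $\lambda_i$, $e_i$, $t_{ii'}$ refer to $T_{\xi\eta}$. For an index on the positive half-line put
$$\chi_i=\frac{\Gamma(\frac12+\lambda_i\pm\mu)}{\Gamma(\frac12+\lambda_i\pm\xi)},\qquad\rho_i=p^{\lambda_i/2}.$$
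On the negative half-line use $(\nu,\eta,q)$ instead of $(\mu,\xi,p)$. Let $\varkappa_i$ be the value of $\varkappa$ on the half-line of $i$. Introduce the matrices
$$\mathsf T_{ii'}=\rho_i\,t_{ii'}\,\rho_{i'},\qquad\mathsf H_{ii'}=\varkappa_i\,\frac{\rho_i\chi_i\,\chi_{i'}\rho_{i'}}{\lambda_i+\lambda_{i'}},$$
where $\mathsf H_{ii'}$ is replaced by 0 if $i$ and $i'$ lie on different half-lines.

Call the parameters *generic* if $h\ne0$ and none of $2\xi$, $2\eta$, $\xi\pm\mu$, $\eta\pm\nu$, $h\pm\xi\pm\eta$ is an integer. Then the $\chi_i$ are bounded. Both matrices have summable entries, and they are holomorphic in the parameters in trace norm.

**Theorem 4.1.** *For generic parameters with $(h,\mu,\nu)\in\mathcal P$, and for all $0<p,q<1$,*
$$\mathcal D(p,q)=C(\xi,\eta)\;p^{\xi^2-\mu^2}q^{\eta^2-\nu^2}\,\det(1+\mathsf T\mathsf H).\tag{4.1}$$

*Proof.* Both sides are holomorphic on the connected generic set, so it suffices to treat basic parameters.

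*Factorization.* On the positive half-line let $V$ be the Volterra operator
$$(Vf)(u)=\int_0^u\phi(u-v)f(v)\,dv,\qquad\phi(u)=\frac{\cosh\mu u-\cosh\xi u}{u\sinh\frac u2}.$$
On the negative half-line let $V$ be the mirror image of this operator, with $(\nu,\eta)$ in place of $(\mu,\xi)$. Put $W=e^V$. By Malmstén's integral for $\ln\Gamma$,
$$\exp\int_0^\infty e^{-\lambda u}\phi(u)\,du=\chi(\lambda):=\frac{\Gamma(\frac12+\lambda\pm\mu)}{\Gamma(\frac12+\lambda\pm\xi)}.$$
Hence $W^te_i=\chi_ie_i$. On the positive half-line, $W^{-t}W^{-1}$ is the Wiener–Hopf operator with symbol
$$\frac1{\chi(i\omega)\chi(-i\omega)}=\frac{\cosh2\pi\omega+\cos2\pi\mu}{\cosh2\pi\omega+\cos2\pi\xi}.$$
By (3.4), $W^{-t}W^{-1}=1+\varkappa k_{\xi\eta}$ on the whole line. Put $Z=W^{-1}YW^{-t}$. Lemma 3.2 gives
$$Z^{-1}=1+\varkappa\,W^tT_{\xi\eta}W.\tag{4.2}$$
So $Z-1$ is trace class, and it is differentiable in $\xi,\eta$ in trace norm.

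*Passage to the complement.* Let $P$ be the projection onto $L^2(\ln q,-\ln p)$, and let $Q=1-P$. Since $PW=PWP$,
$$PYP=(PWP)(PZP)(PW^tP).$$
The operator $P(V+V^t)P$ has the smooth kernel $\phi(u-v)$ on the positive side, where $\phi(0)=\mu^2-\xi^2$, and an analogous kernel on the negative side. By (A2) and (A3),
$$\mathcal D=p^{\xi^2-\mu^2}q^{\eta^2-\nu^2}\,\det Z\cdot\det(QZ^{-1}Q).$$
Since $QW^t=QW^tQ$, formula (4.2) shows that $QZ^{-1}Q-Q$ has the kernel
$$\sum_{i,i'}\varkappa_i\,\chi_i\,t_{ii'}\,\chi_{i'}\;e_i(u)e_{i'}(v).$$
For indices on the same half-line, $\int e_i\,Qe_{i'}\,du=\rho_i^2\rho_{i'}^2/(\lambda_i+\lambda_{i'})$. Otherwise this integral vanishes. Therefore $\det(QZ^{-1}Q)=\det(1+\mathsf T\mathsf H)$.

*The constant.* It remains to show that $\det Z=C(\xi,\eta)$. Both sides equal 1 at $(\xi,\eta)=(\mu,\nu)$. By reflection it suffices to compare the logarithmic derivatives in $\xi$, which we denote by a dot. We have
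$$\dot ZZ^{-1}=-\dot V+W^{-1}\dot YY^{-1}W-Z\dot V^tZ^{-1}.$$
Since $Z-1$ is trace class, $\operatorname{Tr}(Z\dot V^tZ^{-1}-\dot V^t)=0$. Conjugating the rest by $W$, which commutes with $\dot V$, we obtain
$$\partial_\xi\ln\det Z=\operatorname{Tr}\big(\dot YY^{-1}-\dot V-\dot V^t\big)+\operatorname{Tr}\big(\dot V^t-W\dot V^tW^{-1}\big).\tag{4.3}$$

By Lemma 3.2, $\dot YY^{-1}=-\dot\varkappa\,\mathcal K_{\xi\eta}$. Also $\dot V+\dot V^t=-\dot\varkappa\,k_{\xi\eta}$. Here $\dot\varkappa=\pi^{-1}\sin2\pi\xi$ for $u>0$, and $\dot\varkappa=0$ for $u<0$. By Lemma 3.3 the first trace in (4.3) is
$$-\operatorname{Tr}(\dot\varkappa\,T_{\xi\eta})=\partial_\xi\ln\frac{G(1+h\pm\xi\pm\eta)}{G(1\pm2\xi)^{1/2}}.\tag{4.4}$$

The operator in the second trace is $\int_0^1e^{tV}[\dot V^t,V]e^{-tV}dt$. The commutator has the kernel $\int_0^\infty\phi(u+t)\dot\phi(v+t)\,dt$, so it is a product of two Hilbert–Schmidt Hankel operators. The second trace is therefore
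$$\int_0^\infty u\,\phi\dot\phi\,du=\tfrac12\big(I(2\xi)-I(\xi+\mu)-I(\xi-\mu)\big),\qquad I(x)=\int_0^\infty\frac{\sinh xu-xu}{\sinh^2\frac u2}\,du .$$
Expand $\sinh^{-2}\frac u2=4\sum_{n\ge1}ne^{-nu}$ and use the Weierstrass product for $G$. This gives
$$I(x)=4\sum_{n\ge1}\Big(\frac{nx}{n^2-x^2}-\frac xn\Big)=-2\,\frac d{dx}\ln G(1\pm x)+\text{const}\cdot x .$$
The linear terms cancel, and the second trace equals
$$\partial_\xi\ln\frac{G(1\pm\mu\pm\xi)}{G(1\pm2\xi)^{1/2}}.\tag{4.5}$$
The sum of (4.4) and (4.5) is $\partial_\xi\ln C(\xi,\eta)$. ∎

**Remark 4.2 (one interval).** The proof for basic parameters allows $\eta=\nu$. In that case $\mathsf H$ vanishes on the negative half-line, the variable $q$ disappears, and the last fraction in $C$ equals 1. We may then delete the negative half-line and continue analytically in $(h,\mu,\nu,\xi)$, keeping $\eta=\nu$. This gives (4.1) for one interval, with no conditions on $2\eta$ or $\eta\pm\nu$. Theorem 5.1 and Proposition 5.2 below have one-interval versions with the same proofs: omit $q$ and the index $n'$, and do not vary $\nu$ or $\eta$ in the Cauchy and maximum principle arguments.

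## 5. Large gap asymptotics

**Theorem 5.1.** *Let $(h,\mu,\nu)\in\mathcal P$ and $2\xi,2\eta\notin\mathbb Z$. For all $0<p,q<1$,*
$$\mathcal D(p,q)=\sum_{n,n'\in\mathbb Z}p^{(\xi+n)^2-\mu^2}\,q^{(\eta+n')^2-\nu^2}\,B_{n,n'}(p,q),\qquad B_{n,n'}(0,0)=C(\xi+n,\eta+n'),\tag{5.1}$$
*where the $B_{n,n'}$ are power series. The resulting fourfold series converges absolutely, and locally uniformly in the parameters.*

*Proof.* First let the parameters be generic. Move all the factors $\rho_i$ into $\mathsf H$. The entries of its first block become constant multiples of $p^{j+j'+1}X^{(\epsilon+\epsilon')/2}$, where $X=p^{2\xi}$. Those of the second block have the same form in $q$ and $X'=q^{2\eta}$.

Regard $X$ and $X'$ as independent variables. By Lemma 3.1, the determinant in (4.1) is holomorphic for $|p|,|q|<1$ and $XX'\neq0$. Its Laurent series therefore converges absolutely there.

Expand the determinant in minors, as in [GL]. A minor of the first block, with row set $I$ and column set $I'$, is a multiple of $p^kX^n$, where
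$$k=\sum_I(j+\tfrac12)+\sum_{I'}(j+\tfrac12),\qquad2n=\sum_I\epsilon+\sum_{I'}\epsilon .$$
The indices in $I$ are distinct, so $\sum_I(j+\frac12)\ge\frac12(\sum_I\epsilon)^2$. The same holds for $I'$, and hence $k\ge n^2$. The second block is treated in the same way. This proves (5.1), except that so far we know the leading coefficient only for $n=n'=0$.

If $\xi,\eta$ are real and irrational, the exponents in (5.1) are distinct and tend to $+\infty$. The coefficients are then determined by $\mathcal D$. Since $\mathcal D$ is 1-periodic in $\xi$ and $\eta$, we get $B_{n,n'}(0,0)=C(\xi+n,\eta+n')$. By analyticity this holds for all generic parameters.

Finally, fix $\xi,\eta$ with $2\xi,2\eta\notin\mathbb Z$. Every point of $\mathcal P$ is the centre of a small polydisc whose distinguished boundary is generic. Apply Cauchy's formula on this polydisc to $p^{\mu^2}q^{\nu^2}\mathcal D$, and integrate the series term by term. Since $C(\xi+n,\eta+n')$ is holomorphic on $\mathcal P$, we obtain (5.1) at the centre. ∎

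The next statement includes the excluded values of $\xi$ and $\eta$. By evenness and periodicity we may assume $0\le\Re\xi,\Re\eta\le\frac12$.

**Proposition 5.2.** *For every $\delta>0$, as $p,q\to0$,*
$$p^{\mu^2-\xi^2}q^{\nu^2-\eta^2}\,\mathcal D=\sum_{n,n'\in\{0,-1\}}C(\xi+n,\eta+n')\,p^{n^2+2n\xi}q^{n'^2+2n'\eta}+O(p^{1-\delta}+q^{1-\delta}).\tag{5.2}$$
*The terms with $n=-1$ are omitted if $\xi=0$, and those with $n'=-1$ are omitted if $\eta=0$. At $\xi=\frac12$ or $\eta=\frac12$ the sum is understood as a limit. If $\Re\xi$ or $\Re\eta$ equals $\frac12$, we require $\ln p/\ln q$ to stay bounded away from $0$ and $\infty$.*

*Proof.* The sum is holomorphic near the given $(\xi,\eta)$. Only the value $\frac12$ needs comment. The function $g(\xi)=C(\xi,\eta)p^{\xi^2}$ has at most a simple pole there. Since $C$ is even, $g$ enters through the regular combination $g(\xi)+g(1-\xi)$. The same applies to $\eta$.

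Take a torus of small radius $\varepsilon$ around $(\xi,\eta)$. Theorem 5.1 holds uniformly on it. In each discarded term, one of the two exponents has real part at least $1-2\varepsilon$. The other has real part at least $-2\varepsilon$, and at least 0 if $\Re\xi,\Re\eta<\frac12$. This gives the estimate on the torus. The maximum principle gives it at the centre. ∎

The shift $(z,z',w,w')\mapsto(z+1,z'+1,w-1,w'-1)$ preserves $h,\mu,\nu,\kappa_\pm$, and hence $D(s)$. For admissible parameters we may therefore assume $-1<z+z'\le1$, so the following corollary covers all of them.

**Corollary 5.3.** *Let the parameters lie in $\mathcal Q$, and let $p=\frac{s-1/2}{s+1/2}\to0$.*

*(i) If $|\Re(z+z')|<1$, then for every $\delta>0$*
$$D(s)=p^{zz'}\big(C+O(p^{1-|\Re(z+z')|-\delta})\big),$$
*with $C$ given by (0.3). Thus Lisovyy's conjecture holds.*

*(ii) If $z+z'=1$, then*
$$D(s)=p^{zz'}\big(C^*\ln\tfrac1p+O(1)\big),$$
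*where $C^*$ is the expression (0.3) with the factor $G(1-z-z')$ deleted.*

*For admissible parameters, $C$ in (i) and $C^*$ in (ii) are positive.*

*Proof.* Use the one-interval version of (5.2) with $\xi=\pm a$. We have $a^2-\mu^2=zz'$, and $C(a,\nu)$ is the constant (0.3). This proves (i).

As $\xi\to\frac12$ we have $G(1-2\xi)\sim1-2\xi$. Hence
$$C(\xi,\nu)+C(1-\xi,\nu)\,p^{1-2\xi}\to C^*\ln\tfrac1p+\text{const},$$
which proves (ii).

In the admissible case $D>0$, so it suffices to show that the constants are nonzero. The zeros of $G$ are the nonpositive integers, and $z,z',w,w'\notin\mathbb Z$. So only the factors $G(1+2a+w)$ and $G(1+2a+w')$ could vanish. If $2a+w'$ were a negative integer, then $w'<0$, while $w=2h-(2a+w')>0$. This contradicts admissibility. The other factor is symmetric. ∎

**Remark 5.4 (the joint law).** Let the parameters be admissible, with neither $z+z'$ nor $w+w'$ an odd integer. Choose $\xi\in a+\mathbb Z$ and $\eta\in b+\mathbb Z$ in $(-\frac12,\frac12)$. Then $k=h-\xi-\eta$ is an integer, and $k\ge-1$. The arguments in $G(1+h\pm\xi\pm\eta)$ are
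$$1+k,\qquad1+k+2\xi,\qquad1+k+2\eta,\qquad1+k+2\xi+2\eta .$$
If $k\ge0$ they are all positive. The joint distribution function of $(\alpha_1^+,\alpha_1^-)$ is then asymptotic to $C(\xi,\eta)\,p^{\xi^2-\mu^2}q^{\eta^2-\nu^2}$.

If $k=-1$, then $\xi,\eta>0$ and $C(\xi,\eta)=0$. In this case $C(\xi-1,\eta)$ and $C(\xi,\eta-1)$ are nonzero, and the two corresponding terms of (5.2) give the leading order.

## 6. Arbitrary unions of intervals

In this section the parameters are admissible and $|a|,|b|<\frac12$. The sign of $h$ is arbitrary.

Let $L$ be a real, bounded, skew-adjoint operator, and let $E$ be a set such that $L1_E$ is trace class. Put
$$\Delta[L;E]=\det\big(1_E(1+L)^{-1}1_E\big).$$
The real part of $(1+tL)^{-1}$ is bounded below for $t\in[0,1]$, so $\Delta[L;E]>0$. If $E'$ is a second such set, disjoint from $E$, then (A3) gives
$$\Delta[L;E\cup E']=\Delta[L;E]\;\Delta[L|_{E^c};E'].\tag{6.1}$$

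Let $L_{z,z'}$ be the operator $L$ of (K3) for the quadruple $(z,z',0,0)$, written in the variable $X=x-\frac12\in(-1,\infty)$. Its block $A$ has the kernel
$$\sqrt{\kappa_+}\;\frac{X^{-a}|X'|^a}{X-X'},\qquad X>0>X'.$$
This is a compression of a Mellin convolution, which is bounded and holomorphic in $a$ for $|\Re a|<\frac12$. For a finite union of intervals $U\subset(-1,\infty)$ containing a neighbourhood of 0, put
$$\Delta_{z,z'}(U)=\Delta[L_{z,z'};(-1,\infty)\setminus U].$$

**Theorem 6.1.** *Let*
$$C_0=\frac{G(1+z+z'+w+w')}{G(1+h\pm\mu\pm\nu)}\;\frac{G(1+z)^2G(1+z')^2}{G(1+z+z')}\;\frac{G(1+w)^2G(1+w')^2}{G(1+w+w')}.$$

*(i) $\Delta_{z,z'}(\varepsilon U)=\varepsilon^{zz'}\Delta_{z,z'}(U)$ for $0<\varepsilon\le1$.*

*(ii) Let $\mathbb R\setminus J=(\frac12+U_+)\cup(-\frac12-U_-)$ with $U_\pm\subset(-\delta,\delta)$. As $\delta\to0$, uniformly in the number and position of the intervals,*
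$$\det(1-K^J)\sim C_0\,\Delta_{z,z'}(U_+)\,\Delta_{w,w'}(U_-).$$

*(iii) If $J=(-\frac12+\varepsilon',\frac12-\varepsilon)$ and $\varepsilon,\varepsilon'\to0$, then $\det(1-K^J)\sim C_0\,\varepsilon^{zz'}\varepsilon'^{\,ww'}$.*

*Proof.* Adjoin to $\mathbb R$ two extra copies $I_\pm$ of $(-1,-\frac12)$, and extend $L$ by zero. Place $L_{z,z'}$ on $(0,\infty)\sqcup I_+$ by means of $X=x-\frac12$. Place $-L_{w,w'}$ on $(-\infty,0)\sqcup I_-$ by means of $X=-x-\frac12$. Call the direct sum $L_0$. The minus sign does not affect $\Delta$.

When both variables are near $\frac12$, the block $A$ of $L-L_0$ is
$$\sqrt{\kappa_+}\,X^{-a}|X'|^a\;\frac{(1+X')^b(1+X)^{-b}-1}{X-X'},$$
which is of the type in (A1). The same holds near $-\frac12$. On the remaining pieces, (A1) applies to $L$ and $L_0$ separately. So $L-L_0$ is trace class. Likewise $L1_J$ is trace class, and both operators are analytic in the parameters.

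We claim that
$$\det(1-K^J)=\Delta[L;J].\tag{6.2}$$
For $h>0$ this is (K3). Both sides are real analytic in $(a,b,\mu^2,\nu^2)$ on the connected region
$$|a|,|b|<\tfrac12,\qquad h>-\tfrac12,\qquad\mu^2<a^2,\qquad\nu^2<b^2,$$
which is exactly the present range of parameters. So (6.2) holds throughout. By continuity it holds also for $(z,z',0,0)$ and $J=(s,\infty)$. Corollary 5.3 now gives, as $p\to0$,
$$\Delta_{z,z'}((-1,p))\sim\frac{G(1\pm z)G(1\pm z')}{G(1\pm2a)}\,\frac{G(1+2a)^2}{G(1+z)^2G(1+z')^2}\;p^{zz'}.\tag{6.3}$$

To prove (i), note that the compression of $L_{z,z'}$ to $(-\varepsilon,\infty)$ is a dilate of $L_{z,z'}$. By (6.1), $\Delta_{z,z'}(\varepsilon U)=\varphi(\varepsilon)\Delta_{z,z'}(U)$, with $\varphi$ independent of $U$. As $p\to0$, the operator $1_{(0,\varepsilon p)}L_{z,z'}1_{(-1,-\varepsilon)}$ tends to zero in trace norm. By (6.1) again,
$$\Delta_{z,z'}((-\varepsilon,\varepsilon p))\sim\Delta_{z,z'}((-1,\varepsilon p)).$$
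Taking $U=(-1,p)$ and using (6.3), we find $\varphi(\varepsilon)=\varepsilon^{zz'}$.

Next put $L_t=L_0+t(L-L_0)$, and let $Q$ be the projection onto the complement of $E$. By (A3),
$$\partial_t\ln\Delta[L_t;E]=-\operatorname{Tr}\big((1+L_t)^{-1}(L-L_0)\big)+\operatorname{Tr}\big((1+QL_tQ)^{-1}Q(L-L_0)Q\big).$$
The first term does not depend on $E$. Since $\|(1+QL_tQ)^{-1}\|\le1$, there is a constant $c>0$, independent of $E$, such that
$$\Big|\ln\frac{\Delta[L;E]}{c\,\Delta[L_0;E]}\Big|\le\|Q(L-L_0)Q\|_1 .\tag{6.4}$$
The right side tends to zero if $Q$ converges strongly to $0$, to $1_{\mathfrak X_{\rm out}}$, or to $1-1_{\mathfrak X_{\rm out}}$. For the last two limits we use that $L$ and $L_0$ are block off-diagonal.

Take $E=\{|x|>s\}$ and let $s\to\frac12$. By (6.2) and Proposition 5.2, $c$ equals $C(a,b)$ divided by the constant in (6.3) and by its analogue for $(w,w')$. Since
$$G(1+h\pm a\pm b)=G(1+2h)\,G(1+2a)\,G(1+2b),$$
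this quotient is $C_0$.

Finally take $E=J\sqcup I_+\sqcup I_-$ in (6.4). In case (ii), $Q$ is dominated by the projection onto the $\delta$-neighbourhood of $\pm\frac12$, which gives the uniform statement. In case (iii), $Q\to1_{\mathfrak X_{\rm out}}$, and $\Delta_{z,z'}((-\varepsilon,\infty))=\varepsilon^{zz'}$ by (i). ∎

**Remark 6.2.** When $U$ is a single interval, the local factor is itself a Painlevé VI $\tau$-function. Indeed, by (i), $\Delta_{z,z'}((-\varepsilon,\varepsilon_1))$ equals $\varepsilon^{zz'}$ times $D(\frac12+\varepsilon_1/\varepsilon)$, computed for the quadruple $(z,z',0,0)$.

## Appendix. Three facts on determinants

**(A1)** Let $k$ be smooth on a closed bounded rectangle, and let $f,g\in L^2$. Then $f(x)k(x,x')g(x')$ is a trace class kernel. Holomorphic dependence of $k$ (in $C^\infty$) and of $f,g$ (in $L^2$) on parameters gives holomorphic dependence in trace norm. To see this, extend $k$ smoothly and expand it in a double Fourier series.

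**(A2)** If $B,B'$ are bounded and $B+B'$ is trace class, then $\det(e^Be^{B'})=e^{\operatorname{Tr}(B+B')}$. This follows by differentiating $e^{tB}e^{tB'}$ in $t$.

**(A3)** Let $Z$ be invertible, and let $P,Q$ be complementary projections. If $PZP$ is invertible on the range of $P$, then
$$Z-ZP(PZP)^{-1}PZ=Q(QZ^{-1}Q)^{-1}Q .$$
If $Z-1$ is trace class, Jacobi's identity $\det(PZP)=\det Z\cdot\det(QZ^{-1}Q)$ holds; see [BöW]. Determinants and inverses of compressions are taken on the ranges of the projections.
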